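\documentclass[preprint,aps,pra,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\begin{document}

\title{A sharp condition for bistability of a Raman-coupled two-mode condensate in an optical cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a two-component Bose-Einstein condensate whose internal states are Raman coupled by a transverse laser and a lossy cavity mode, the latter being driven by a parallel laser. Bistability of the photon number and the magnetization was reported for this system from a numerical calculation with three momentum modes. We keep all momentum modes and the full cavity dynamics in the mean-field equations. For red atomic detuning and nearly degenerate internal states, we prove that two linearly stable stationary states coexist at some pump strengths if and only if the pump frequency lies below the bare cavity resonance. There is no threshold on the atom number, the coupling strength, the cavity linewidth or the size of the detuning. We obtain the magnetization of both states for a weak transverse pump and, at large detuning, an explicit interval of parallel pump strengths in which they are fully and oppositely polarized. For the other sign of the detuning every stationary state is unstable.
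\end{abstract}
\maketitle

\section{Introduction}
\label{intro}

A Bose-Einstein condensate (BEC) in a high-finesse cavity moves in an optical lattice whose depth depends on the state of the atoms. This feedback produces self-organization, superradiance and persistent oscillations~\cite{review}. It also produces optical bistability, which has been observed at very low photon numbers~\cite{gupta,ritter} and has been computed for a single component beyond few-mode approximations~\cite{zhang,venkatesh}.

When the atoms have several internal states, their populations can switch together with the light. This has been predicted for spin-1 condensates~\cite{zhou}, for two components coupled by a classical field~\cite{dong} and for immiscible mixtures~\cite{ali}. A related effect based on optical pumping has been observed in cold atoms~\cite{gabor}. Safaei, M\"ustecapl{\i}o\u{g}lu and Tanatar~\cite{source} considered two components coupled in a Raman scheme by the cavity mode itself. They iterated the stationary equations under a three-mode Discrete Mode Approximation (DMA) and reported two branches of photon number and magnetization for selected parameters, without testing their dynamical stability. A companion paper~\cite{njp} treated the superradiant threshold of the same model.

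Stability is a real issue here, because the atoms couple to the two quadratures of the field through different operators. Photon loss can then amplify atomic excitations~\cite{dogra,chiacchio}. For a transversely pumped single-component BEC, Mayr {\it et al.}~\cite{mayr} found numerically both bistability and resonant instabilities that a two-mode truncation misses. Oscillating phases also appear where the atoms shift the cavity into resonance~\cite{harmon}. Finding two solutions of the stationary equations therefore does not establish bistability.

In this work we decide analytically, with no momentum truncation and no elimination of the cavity field, for which cavities the model of Ref.~\cite{source} can be made bistable. To our knowledge no necessary and sufficient condition was known for it. The mechanism is a narrow avoided crossing between a uniform state of one component and a lattice state of the other. It is closest to the feedback between spin population and cavity shift in Ref.~\cite{dong}, which was studied numerically with a few modes and an adiabatic field.

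Sec.~\ref{model} introduces the model and its linearization. Sec.~\ref{results} states and proves the results, and Sec.~\ref{summary} summarizes them and their limits. Four estimates on Mathieu functions are derived in the Appendix.

\section{Raman-coupled condensate in a one-dimensional cavity}
\label{model}

We use the mean-field equations of Ref.~\cite{source} and, as in the calculation there, omit traps and collisions. There are $N$ atoms with internal states $b$ and $c$, split by $\omega_{bc}\equiv\omega$. Frequencies are in units of the recoil frequency $\omega_r$, and lengths in units of the inverse cavity wave number. The spinor $\psi=(\psi_b,\psi_c)$ has unit norm for the measure $dx/2\pi$ on one period. It and the cavity field $\alpha$ obey
\begin{align}
i\dot\psi_b&=\left(-\partial_x^2+2\eta^2/U_0\right)\psi_b+2\eta\,{\rm Re}\,\alpha\,\cos x\,\psi_c,\nonumber\\
i\dot\psi_c&=\left(-\partial_x^2+\omega+2U_0|\alpha|^2\cos^2x\right)\psi_c+2\eta\,{\rm Re}\,\alpha\,\cos x\,\psi_b,\label{eq:source}\\
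\dot\alpha&=\left[-\kappa+i(\delta_c-2NU_0C)\right]\alpha-2iN\eta S+\eta_{||},\nonumber
\end{align}
where $C=\langle\psi_c|\cos^2x|\psi_c\rangle$ and $S={\rm Re}\langle\psi_b|\cos x|\psi_c\rangle$. Here $\kappa>0$ is the cavity decay rate, $\delta_c$ is the pump frequency minus the cavity frequency, and $\eta$ and $\eta_{||}>0$ are the transverse and parallel pump strengths. The atomic detuning is red, so $U_0<0$. Changing the sign of $\psi_c$ changes that of $\eta$, and we take $\eta<0$. The photon number is $n=|\alpha|^2$ and the magnetization is $Z=\|\psi_b\|^2-\|\psi_c\|^2$.

We introduce
\begin{gather*}
d=-\delta_c,\quad g=2N|U_0|,\quad \beta=|\eta|\sqrt{2/|U_0|},\quad F=\sqrt{2|U_0|}\,\eta_{||},\\
p+iq=\sqrt{2|U_0|}\,\alpha,\quad \bm z=(p,q),\quad v=|\bm z|^2,\quad \Delta=d-gC .
\end{gather*}
Let $P_b,P_c$ project on the two components and let $\sigma_x$ exchange them. With $\hat{\bm p}=(1,0)$, $J(p,q)=(q,-p)$ and $\nabla=\nabla_{\bm z}$, Eqs.~(\ref{eq:source}) become
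\begin{align}
i\dot\psi&=H\psi,\qquad H=-\partial_x^2+\omega P_c-W,\nonumber\\
W&=\beta^2P_b+\beta p\cos x\,\sigma_x+v\cos^2x\,P_c,\label{eq:model}\\
\dot{\bm z}&=-\kappa\bm z+F\hat{\bm p}+J\left(d\bm z-\tfrac g2\langle\nabla W\rangle\right).\nonumber
\end{align}

A condensate that starts uniform in state $b$ stays in the space $\cal H$ spanned by
\[
|0\rangle=(1,0),\qquad
|j\rangle=\sqrt2\cos jx\times\begin{cases}(1,0),&j=2,4,\dots,\\(0,1),&j=1,3,\dots.\end{cases}
\]
By a stationary state we mean a constant $\bm z$ together with $\psi=e^{-iEt}\phi$, where $E$ is any nondegenerate level of $H$ in $\cal H$. We take $\phi$ real. The field equation reads
\begin{equation}
\kappa p-\Delta q=F,\qquad \kappa q+\Delta p=g\beta S.
\label{eq:stat}
\end{equation}
For $\beta p>0$ the matrix of $H$ is irreducible with nonpositive off-diagonal elements. By the Perron-Frobenius theorem its lowest level is nondegenerate, with positive coefficients, so that $S>0$ for this level.

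{\it Linearized motion.}
Let $\chi_m$ be the other real eigenvectors of $H$ in $\cal H$, with increasing energies $E+\Omega_m$. Since $H+\partial_x^2$ is bounded, $\Omega_m=m^2+O(1)$. Their couplings to the field are
\begin{gather}
\bm a_m=\langle\chi_m|\nabla W|\phi\rangle=Y_m\bm z+\beta T_m\hat{\bm p},\label{eq:a}\\
Y_m=2\langle\chi_m|\cos^2x\,P_c|\phi\rangle,\qquad T_m=\langle\chi_m|\cos x\,\sigma_x|\phi\rangle.\nonumber
\end{gather}
They decay faster than any power of $m$, because $\phi$ is smooth. Write $\psi=e^{-iEt}(\phi+\sum c_m\chi_m)$ and $x_m=2\,{\rm Re}\,c_m$. At fixed $N$, and up to a global phase, the linearized equations are
\[
\ddot x_m+\Omega_m^2x_m=2\Omega_m\,\bm a_m\!\cdot\delta\bm z,\qquad
\delta\dot{\bm z}=-\kappa\,\delta\bm z+J\Big(\Delta\,\delta\bm z-\frac g2\sum_m\bm a_mx_m\Big).
\]
We call a state unstable if they have a solution $\propto e^{st}$ with ${\rm Re}\,s>0$, and stable otherwise. Atomic perturbations orthogonal to $\cal H$ do not couple to $\delta\bm z$ and only oscillate, so including them changes nothing.

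Eliminating $x_m$ gives $(s+\kappa-JM)\,\delta\bm z=0$ with a symmetric matrix $M$. The exponents with ${\rm Re}\,s\ne0$ are therefore the zeros of
\begin{equation}
D(s)=(s+\kappa)^2+\det M(s),\qquad
M(s)=\Delta-g\sum_m\frac{\Omega_m\,\bm a_m\bm a_m^T}{s^2+\Omega_m^2}.
\label{eq:D}
\end{equation}
The value $D(0)$ is the Jacobian of the stationary field equation, with $\phi$ regarded as a function of $\bm z$.

Let $\bm\nu_m$ be a unit vector perpendicular to $\bm a_m$. When the $\Omega_m^2$ are distinct, partial fractions give
\begin{align}
D(s)&=(s+\kappa)^2+\Delta^2-\sum_m\frac{g\Omega_m|\bm a_m|^2R_m}{s^2+\Omega_m^2},\label{eq:pf}\\
R_m&=\Delta-g\sum_{l\ne m}\frac{\Omega_l(\bm\nu_m\!\cdot\bm a_l)^2}{\Omega_l^2-\Omega_m^2}.\label{eq:R}
\end{align}
If all the $\bm a_m$ are parallel, Eq.~(\ref{eq:pf}) holds with $R_m=\Delta$ even when levels coincide. The small denominators in Eq.~(\ref{eq:R}) describe resonances of the kind found in Refs.~\cite{dogra,chiacchio,mayr}.

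We locate the zeros by a standard half-plane argument of Hermite-Biehler type. Suppose that $E$ is the lowest level and that
\begin{equation}
D(0)>0,\qquad R_m>0\ \text{ whenever }\bm a_m\neq0.
\label{eq:test}
\end{equation}
Then ${\rm Im}\,D>0$ for ${\rm Re}\,s\ge0$, ${\rm Im}\,s>0$ away from the poles, and $D(s)\ge D(0)$ for real $s\ge0$. Since $D(\bar s)=\overline{D(s)}$, all zeros have ${\rm Re}\,s<0$ and the state is stable. For the lowest level we also have
\begin{equation}
D(0)\ge\kappa^2+\Delta^2-g\Delta\sum_m\frac{|\bm a_m|^2}{\Omega_m},\qquad
R_m\ge\Delta-g\sum_{l>m}\frac{(\bm\nu_m\!\cdot\bm a_l)^2}{\Omega_l-\Omega_m}.
\label{eq:bounds}
\end{equation}
The first bound drops $\det[\Delta-M(0)]\ge0$. The second drops the terms $l<m$, which increase $R_m$.

\section{Condition for bistability of photon number and magnetization}
\label{results}

At $\beta=0$ the $b$ levels in $\cal H$ are $0,4,16,\dots$. The $c$ levels are the eigenvalues $\mu_1<\mu_3<\dots$ of the Mathieu operator
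\[
h(v)=-\partial_x^2+\omega-v\cos^2x
\]
on the odd cosine harmonics. Call its eigenvectors $u_l$, with $u=u_1$, and set
\[
\gamma_l=\mu_l-\mu_1,\qquad w_l=\langle u_l|\cos^2x|u\rangle\quad(l=3,5,\dots).
\]
The function $C(v)=\langle u|\cos^2x|u\rangle=-\mu_1'(v)$ increases strictly from $C(0)=3/4$, since $C'=2\sum_lw_l^2/\gamma_l$. For $\omega>-1$ there is one depth $v_*$ with $\mu_1(v_*)=0$, where $u$ crosses the uniform state $|0\rangle$. We write $C_*=C(v_*)$.

\medskip
\noindent{\bf Theorem.} {\it Let $N>0$, $\kappa>0$, $U_0<0$ and $-\omega_r<\omega_{bc}\le\omega_r$ be arbitrary.

{\rm (A)} If $\delta_c\ge0$, every stationary state is unstable at all nonzero pump strengths. Moreover, at given pump strengths all solutions with the atoms in the lowest level have the same cavity field.

{\rm (B)} If $\delta_c<0$, then for every sufficiently small $\eta\neq0$ there is an $\eta_{||}>0$ at which two stable stationary states $(n_-,Z_-)$ and $(n_+,Z_+)$ coexist. As $\eta\to0$, the ratio $n_+/n_-$ tends to a limit larger than one, and
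\begin{equation}
Z_-\to1,\qquad Z_+\to1-2\min\left\{1,\frac{|\delta_c|}{2N|U_0|C_*}\right\}.
\label{eq:Z}
\end{equation}
Unless $C_*\le d/g\le C_*+2/21$, the two stable states persist on an open set of $(\eta,\eta_{||})$.

{\rm (C)} If $\delta_c\le-6N|U_0|$, then for every $\eta_{||}$ with
\begin{equation}
v_*\left[\kappa^2+(d-gC_*)^2\right]<2|U_0|\eta_{||}^2<v_*\left(\kappa^2+d^2\right)
\label{eq:window}
\end{equation}
and all sufficiently small $\eta\ne0$, two stable states coexist, with $Z_\pm\to\mp1$ as $\eta\to0$.}
\medskip

We prove (A) first. We then construct the lower and upper states of (B), and finally prove (C).

{\it Uniqueness for $\delta_c\ge0$.}
Let $(\bm z_1,\phi_1)$ and $(\bm z_2,\phi_2)$ be lowest-level solutions with $\bm y=\bm z_1-\bm z_2\ne0$. The variational principle gives
\[
\langle W(\bm z_1)-W(\bm z_2)\rangle_1\ge\langle W(\bm z_1)-W(\bm z_2)\rangle_2 .
\]
Since $W$ is quadratic in $\bm z$, this is the same as
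\[
\bm y\cdot\left[\langle\nabla W(\bm z_1)\rangle_1-\langle\nabla W(\bm z_2)\rangle_2\right]\ge(C_1+C_2)|\bm y|^2 .
\]
Subtracting the two field equations (\ref{eq:model}) and using the antisymmetry of $J$ shows that the left side equals $2d|\bm y|^2/g$. Hence
\begin{equation}
\Delta_1+\Delta_2\ge0 .
\label{eq:pair}
\end{equation}
For $d\le0$ this forces $d=C_1=C_2=0$. Then $S=0$ and both fields equal $F\hat{\bm p}/\kappa$, a contradiction. The argument also holds when $H$ is projected on any fixed subspace, and so applies to the DMA.

{\it Instability for $\delta_c\ge0$.}
Consider any stationary state. If $p=0$, then $H$ commutes with $P_c$, so $S=0$, and Eq.~(\ref{eq:stat}) gives $q=F=0$. Thus $p\ne0$. It follows that $\phi_c\ne0$ and $\Delta<0$.

We first show that infinitely many $\bm a_m$ are nonzero. Let $\varphi_j$ be the coefficients of any eigenvector of $H$. Eliminating those with large even index gives, for large odd $j$,
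\[
[j^2+O(1)]\varphi_j=[v/4+O(j^{-2})]\varphi_{j-2}+[v/4+O(j^{-2})]\varphi_{j+2}.
\]
Taking the supremum over the tail gives $|\varphi_{j+2}|\le O(j^{-2})|\varphi_j|$. Hence $\varphi_j=(v/4j^2)[1+O(j^{-2})]\varphi_{j-2}$. With $G_j=\prod_{i\le j,\ i\text{ odd}}v/4i^2$, the ratio $\varphi_j/G_j$ therefore converges. Its limit vanishes only if the Fourier series terminates.

Suppose that only finitely many $\bm a_m$ are nonzero. Then $\Phi=(\bm z\cdot\nabla W)\phi$ is a finite sum of eigenvectors, so $\Phi_j=O(G_j)$ for odd $j$. If the series of $\phi$ does not terminate, then $\Phi_j\sim(v/2)\phi_{j-2}$ is of order $j^2G_j$, a contradiction.

If it terminates, let $L$ be the last odd index with $\phi_L\ne0$. The eigenvalue equation gives $\phi_j=0$ for $j>L+1$ and $2\beta p\,\phi_{L+1}+v\phi_L=0$. The last nonzero coefficient of $\Phi$ is then $\Phi_{L+2}=v\phi_L/4$, and that of $H^i\Phi$ has index $L+2+2i$. The vectors $H^i\Phi$ are linearly independent, which is again a contradiction.

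Now assume that the state is stable. Then $1/D$ is analytic in the first quadrant, and its boundary values are as follows.
\begin{itemize}
\item On the positive real axis it is real.
\item On the positive imaginary axis ${\rm Im}\,D(iy)=2\kappa y$, so ${\rm Im}(1/D)\le0$, including at the poles of $D$.
\item If $D(0)=0$, its singular part is $1/(2\kappa s)$, whose imaginary part has the same sign.
\item On arcs with radii midway between consecutive large $\Omega_m$, $M$ is bounded and $1/D\to0$.
\end{itemize}
By the maximum principle, ${\rm Im}\,D\ge0$ in the quadrant.

For large $m$ the pole of $D$ at $i\Omega_m$ is simple and has the coefficient shown in Eq.~(\ref{eq:pf}). Approaching it from the right shows that $|\bm a_m|^2R_m\ge0$. But the level spacings diverge, so $R_m\to\Delta<0$. This contradiction proves (A).

{\it Properties of the crossing.}
From now on $d>0$, and all states constructed lie in the lowest level of $\cal H$. The Appendix proves the following estimates for $-1<\omega\le1$.
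\begin{itemize}
\item[(M1)] $l^2+\omega-v\le\mu_l\le l^2+\omega$ and $\sum_l\gamma_lw_l^2\le1/2$. For $v\le11$ one also has $\mu_3\ge9+\omega-11v/20$ and $\gamma_3\ge8+v/5$.
\item[(M2)] $\frac54(1+\omega)\le v_*\le\frac43(1+\omega)$, $\ C_*<0.7891$ and $C(24)>0.886$.
\item[(M3)] At $v_*$, $w_3\ne0$ and $\sum_{l\ge5}\gamma_l^2w_l^2\le\gamma_3^2w_3^2/8$.
\item[(M4)] At $v_*$, with $\zeta=(|1\rangle+|3\rangle)/2$ and $\xi=(h-4)^{-1}\zeta$,
\[
\rho\equiv1+2v_*\frac{\langle\xi|\cos^2x|u\rangle}{\langle\zeta|u\rangle}>\rho_0\equiv0.17 .
\]
\end{itemize}
In particular, $l^2-5/3\le\mu_l\le l^2+1$ for $v\le v_*$. The crossing at $v_*$ is thus the only degeneracy in this range, and the levels from $\mu_3$ upward have spacings of at least $6$. From the level $16$ upward the spacings exceed $7$. We use analytic perturbation theory for isolated eigenvalues under bounded perturbations~\cite{kato}.

{\it The lower state.}
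Suppose that
\begin{equation}
0<F^2<v_*(\kappa^2+d^2).
\label{eq:lower}
\end{equation}
At $\beta=0$, the state $\phi=|0\rangle$ with $p+iq=F/(\kappa+id)$ is stationary. It has $v<v_*$ and $D(0)=\kappa^2+d^2$, so the implicit function theorem continues it to small $\beta$. Then $\phi_c=O(\beta)$ and $\sum|\bm a_m|^2=O(\beta^2)$, while the level spacings are bounded below. Equation~(\ref{eq:bounds}) gives $R_m\ge d-O(\beta^2)$ uniformly in $m$. This state is stable, with $Z_-\to1$. The construction is uniform on compact subsets of the interval (\ref{eq:lower}).

It remains to find a stable upper state whose $F$ tends to a point of that interval.

{\it Excitations near the crossing.}
Consider a limit in which $\beta\to0$, $v\to v_*$, $p$ stays bounded away from zero, and
\[
\phi\to\sqrt{1-f}\,|0\rangle+\sqrt f\,u,\qquad 0<f\le1 .
\]
Then $Y_l\to2\sqrt f\,w_l$ for odd $l\ge3$, and $Y_l\to0$ for even $l$.

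If $Y_m$ stays away from zero, the condition $\bm\nu_m\cdot\bm a_m=0$ implies $\bm\nu_m\cdot\bm z=O(\beta)$. Whenever $\bm\nu_m\cdot\bm z=O(\beta)$, Eqs.~(\ref{eq:a}) and (\ref{eq:bounds}) give
\begin{equation}
R_m\ge\Delta-O(\beta^2).
\label{eq:key}
\end{equation}
By (M3), this covers $m=3$.

The same bound holds uniformly for all $m\ge4$, whatever the direction of $\bm\nu_m$. In Eq.~(\ref{eq:R}) keep the stabilizing term $l=3$ and all terms $l>m$. For the latter, $\Omega_l^2-\Omega_m^2\ge12\,\Omega_m$. Hence
\begin{align*}
\frac{\Omega_m^2}{g}(R_m-\Delta)&\ge\Omega_3(\bm\nu_m\!\cdot\bm a_3)^2-\frac1{12}\sum_{l\ge5}\Omega_l^2(\bm\nu_m\!\cdot\bm a_l)^2\\
&\ge(\bm\nu_m\!\cdot\bm z)^2\Big[\frac12\Omega_3Y_3^2-\frac16\sum_{l\ge5}\Omega_l^2Y_l^2\Big]-O(\beta^2).
\end{align*}
The second line uses $x^2/2-y^2\le(x+y)^2\le2x^2+2y^2$. The last sum equals $4\|(H-E)\cos^2x\,P_c\phi\|^2$ minus four terms, so we may pass to the limit in it. The sum $\sum\Omega_l^2T_l^2$ is bounded for the same reason. By (M3) and $\gamma_3\le10$, the limit of the bracket is at least $4f\gamma_3w_3^2(1/2-10/48)>0$. Thus the single mode $l=3$ protects all higher modes, and Eq.~(\ref{eq:key}) holds for every $m\ge3$.

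For $m=2$, first-order perturbation theory gives $\chi_2=|2\rangle+\beta p\,(h-4)^{-1}\zeta+O(\beta^2)$. Therefore $T_2\to\sqrt f\langle\zeta|u\rangle>0$ and $\bm z\cdot\bm a_2=\beta pT_2[\rho+o(1)]$. The cross product of $\bm z$ and $\bm a_2$ is $-\beta qT_2$. Consequently
\begin{equation}
(\bm\nu_2\!\cdot\bm z)^2=\frac{v\,q^2}{q^2+[\rho+o(1)]^2p^2}.
\label{eq:nu2}
\end{equation}

By (M1) and (M2), at $v_*$ we also have
\begin{equation}
4v_*\sum_l\frac{\gamma_lw_l^2}{\gamma_l^2-16}\le\frac{2v_*}{\gamma_3^2-16}\le K\equiv\frac{2v_*}{48+3v_*}\le\frac2{21}.
\label{eq:K}
\end{equation}
We set $\Delta_*=d-gC_*$ and distinguish three cases, which exhaust all parameters.

{\it Upper state, first case: $\Delta_*<0$.}
Here a partial transfer of atoms to $c$ brings the cavity into resonance. Write $u=\sum A_j|j\rangle$, with $A_j>0$ for odd $j$. Near the crossing, the two lowest levels are described by an analytic matrix
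\begin{equation}
\begin{pmatrix}0&-\beta pA_1/\sqrt2\\-\beta pA_1/\sqrt2&\mu_1(v)\end{pmatrix}+O(\beta^2),
\label{eq:two}
\end{equation}
in a basis that reduces to $|0\rangle,u$ at $\beta=0$.

Put $v=v_*+\beta\lambda$, $q=\beta\theta$ and $p=\sqrt{v-q^2}$. After division by $\beta$, the matrix (\ref{eq:two}) is analytic in $(\beta,\lambda,\theta)$ and has distinct eigenvalues at $\beta=0$. Thus $\phi$ is analytic in these variables, and at $\beta=0$
\[
\frac{\Omega_1}{\beta}=\Gamma=\sqrt{C_*^2\lambda^2+2v_*A_1^2},\qquad f=\frac12\Big(1+\frac{C_*\lambda}{\Gamma}\Big).
\]

Fix $\tau>0$ and require $\Delta=\beta\tau$. With the second of Eqs.~(\ref{eq:stat}), this gives
\[
d-gC=\beta\tau,\qquad \kappa\theta+\tau p=gS .
\]
At $\beta=0$ the first equation is $f(\lambda)=d/gC_*\in(0,1)$. It fixes $\lambda$ independently of $\tau$, and the second equation then fixes $\theta$. The Jacobian is triangular and nonsingular, since $f'(\lambda)>0$. So a solution exists for all small $\beta$. We choose $F=\kappa p-\Delta q$. Then $F^2\to\kappa^2v_*$, which lies in the interval (\ref{eq:lower}).

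Since $|Y_1|\to2C_*\sqrt{f(1-f)}\ne0$, Eq.~(\ref{eq:key}) holds for $m=1$. It holds for $m=2$ by Eq.~(\ref{eq:nu2}), (M4) and $q=O(\beta)$. Therefore $R_m\ge\beta\tau-O(\beta^2)>0$ for all $m$. Finally, Eq.~(\ref{eq:bounds}) gives
\[
D(0)\ge\kappa^2-4\tau gv_*C_*^2f(1-f)/\Gamma+o(1),
\]
which is positive if $\tau$ was chosen small enough. The state is stable, and $Z_+\to1-2f$.

{\it Upper state, second case: $\Delta_*>0$ and}
\begin{equation}
\Delta_*^2+\rho_0^2\kappa^2>gK\Delta_* .
\label{eq:second}
\end{equation}
Fix $v$ slightly above $v_*$. At $\beta=0$ we have $\phi=u$, and Eq.~(\ref{eq:stat}) is solved by $p>0$, $q/p=-\Delta/\kappa$ and
\begin{equation}
F^2=P(v)\equiv v\left[\kappa^2+(d-gC(v))^2\right].
\label{eq:P}
\end{equation}
Since $0<\Delta_*<d$, this value lies in the interval (\ref{eq:lower}). The derivative of $\kappa q+\Delta p$ with respect to the phase of the field is $F\ne0$. The solution therefore continues to small $\beta$ at fixed $v$, with $F$ defined by Eq.~(\ref{eq:stat}).

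We check (\ref{eq:test}) by letting first $\beta\to0$ and then $v\downarrow v_*$. In the first limit $\bm a_1\to0$ at fixed $\Omega_1$. Equations~(\ref{eq:R}), (\ref{eq:bounds}), (\ref{eq:nu2}) and (\ref{eq:K}) give
\[
\liminf D(0)\ge\kappa^2+\Delta_*^2-gK\Delta_*,\qquad
\liminf R_2\ge\Delta_*-\frac{gK\Delta_*^2}{\Delta_*^2+\rho_0^2\kappa^2}.
\]
Both bounds are positive by (\ref{eq:second}).

For $m=1$ we have $\chi_1=|0\rangle+\beta p\,h^{-1}|1\rangle/\sqrt2+O(\beta^2)$. The calculation that led to Eq.~(\ref{eq:nu2}) applies with $\rho$ replaced by $2vC(v)/\mu_1(v)+O(1)$. This diverges as $v\downarrow v_*$, so $\bm\nu_1\cdot\bm z\to0$ and $R_1\to\Delta_*$. The modes $m\ge3$ are covered by Eq.~(\ref{eq:key}). Thus, for one fixed $v$ close enough to $v_*$, the state is stable for all small $\beta$, and $Z_+\to-1$.

In these two cases $D(0)\ne0$, so the upper state continues to nearby $(\beta,F)$. The vectors $\bm a_1,\bm a_2,\bm a_3$ are nonzero, so $R_1,R_2,R_3$ vary continuously. The bound for $m\ge4$ is independent of $\bm\nu_m$ and persists as well. This proves the openness claimed in (B).

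{\it Upper state, third case: $\Delta_*=0$, or $\Delta_*>0$ and (\ref{eq:second}) fails.}
Now $t=\Delta_*/g$ satisfies $0\le t<K$, so
\[
C_*\le d/g<0.7891+2/21<C(24).
\]
There is thus a $v_0\in[v_*,24)$ with $gC(v_0)=d$.

We look for a real field, $q=0$ and $p=\sqrt v$. Equation~(\ref{eq:stat}) becomes $F=\kappa p$ and
\begin{equation}
C+\beta S/p=d/g .
\label{eq:real}
\end{equation}
As $\beta\to0$, the left side tends to $C(v)$ for $v>v_*$ and to zero for $v<v_*$. The intermediate value theorem gives solutions with $v\to v_0$. For these, $C\to C(v_0)$, which forces $\phi\to u$ even when $v_0=v_*$. Hence $Z_+\to-1$.

Because $q=0$, all the $\bm a_m$ are parallel, and $R_m=\Delta=g\beta S/p>0$ for every $m$. Note that $\Delta=O(\beta)$. If $v_0>v_*$, the $\Omega_m$ stay away from zero and $D(0)\to\kappa^2$. If $v_0=v_*$, Eq.~(\ref{eq:two}) shows that $\Delta/\Omega_1$ is bounded, while $\phi\to u$ implies $\bm a_1\to0$. Again $D(0)\to\kappa^2$. The state is therefore stable.

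We must still check that the limit $F^2=\kappa^2v_0$ satisfies (\ref{eq:lower}), that is, $v_0<v_*(1+d^2/\kappa^2)$. This is immediate if $t=0$. Otherwise the failure of (\ref{eq:second}) gives
\[
\frac{d^2}{\kappa^2}\ge\rho_0^2\,\frac{(C_*+t)^2}{t(K-t)}\ge\rho_0^2\,\frac{4C_*(C_*+K)}{K^2}.
\]
The last step is equivalent to $[(2C_*+K)t-C_*K]^2\ge0$. Using $C_*\ge3/4$ and the definition of $K$, we obtain
\[
v_*\Big(1+\frac{d^2}{\kappa^2}\Big)\ge v_*+0.0289\Big(\frac{1296}{v_*}+234+\frac{153}{16}v_*\Big).
\]
The right side decreases on $(0,8/3]$ and exceeds $24.2$ at $8/3$. Since $v_0<24$, the lower state coexists with this one.

In all three cases $n_+/n_-\to(\kappa^2+d^2)/(\kappa^2+\Delta^2)$, where the limiting detuning of the upper state obeys $0\le\Delta<d$. This completes the proof of (B).

{\it Complete reversal of the magnetization.}
Let $d\ge3g$ and let $F$ satisfy (\ref{eq:window}). By continuity, $P(v)=F^2$ has a solution $v>v_*$. Since $\Delta\ge d-g\ge2d/3$, it obeys
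\[
v\le9v_*/4\le3(1+\omega)\le6 .
\]
By (M1), $\mu_3\ge6.7$ and $l^2-5\le\mu_l\le l^2+1$. The excited levels $0,4,\mu_3,16,\dots$ at $\beta=0$ therefore have spacings of at least $2.7$. Also
\[
\sum_m|\bm a_m|^2=4v\sum_lw_l^2\le\frac{2v}{\gamma_3}\le\frac32,\qquad \sum_m\frac{|\bm a_m|^2}{\Omega_m}\le\frac3{16}.
\]
With $\Delta\ge2g$, Eq.~(\ref{eq:bounds}) gives $D(0)>0$ and $R_m\ge(2-1.5/2.7)g$, for any directions $\bm\nu_m$. The state $\phi=u$ thus continues at fixed $F$ to a stable state for small $\beta$. The lower state exists as well, by (\ref{eq:lower}). This proves (C).

{\it Comparison with earlier results.}
For a single component driven along the cavity axis, Eq.~(\ref{eq:P}) holds with the corresponding overlap $C(v)$ and there is no crossing. Since $P'\ge\kappa^2-(gvC')^2$, bistability then needs $g\sup_v vC'(v)\ge\kappa$, a threshold on the collective shift. In the Raman model the overlap changes by a finite amount over an interval of $v$ of width $O(\beta)$. Weakening the transverse pump makes this response as steep as needed, which removes the threshold.

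The branches in Ref.~\cite{source} are reported for $\delta_c=+4800$, $U_0=-0.5$, $\kappa=400$, $N=48000$ and $\omega_{bc}=1$. By Eq.~(\ref{eq:pair}), they cannot be two ground-state solutions with different photon numbers, even within the DMA. (We read the term $2\alpha H_3$ there as $2|\alpha|^2H_3$, as its equations of motion require.) A misprinted sign is one possible explanation, since Ref.~\cite{njp} mainly uses $\delta_c=-4800$. That paper reports oscillations for the positive sign, consistent with (A).

With $\delta_c=-4800$ these parameters belong to our first case. As $\eta\to0$, the two stable states have $n_+/n_-\to145$ and $Z_-\to1$, and the limit of $Z_+$ lies between $0.73$ and $0.75$. The required $\eta_{||}$ tends to $400\sqrt{v_*}$, which lies between $632$ and $654$. More generally, Eq.~(\ref{eq:Z}) shows that the two limiting magnetizations have opposite signs exactly when $|\delta_c|>N|U_0|C_*$.

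\section{Conclusion}
\label{summary}

For a Raman-coupled two-mode BEC with $U_0<0$ and $-\omega_r<\omega_{bc}\le\omega_r$, the sign of the pump-cavity detuning alone decides whether the pump strengths can be tuned to bistability. For $\delta_c<0$, two states with different photon numbers and magnetizations can be made stable against all momentum modes, for any atom number, coupling and linewidth. At large detuning they are oppositely polarized throughout the interval (\ref{eq:window}). For $\delta_c\ge0$ no stationary state is stable.

These statements concern linear stability in the collisionless mean-field model, for stationary states in the symmetry sector of the uniform condensate. The upper states of the first and third cases lie close to the shifted cavity resonance and require fine tuning of $\eta_{||}$. In the third case we have constructed only a one-parameter family of pump strengths. Collisions, noise-induced switching and larger splittings $\omega_{bc}$ are not covered.

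\appendix*
\section{Estimates for the Mathieu operator}

On the odd $|j\rangle$, $h$ is tridiagonal, with
\[
h_{11}=1+\omega-3v/4,\qquad h_{jj}=j^2+\omega-v/2\quad(j\ge3),\qquad h_{j,j+2}=-v/4 .
\]
For $v>0$ all coefficients $A_j$ of $u$ are positive, by the Perron-Frobenius theorem.

{\it Proof of (M1).}
The bounds on $\mu_l$ follow from $0\le\cos^2x\le1$. The $f$-sum rule gives
\[
\sum_l\gamma_lw_l^2=\langle u|\sin^22x|u\rangle=\tfrac12-\tfrac12\langle u|\cos4x|u\rangle\le\tfrac12,
\]
because $\cos4x$ has nonnegative matrix elements.

On vectors with $x_1=0$, use $2|x_3x_5|\le x_3^2/5+5x_5^2$, and $2|x_jx_{j+2}|\le x_j^2+x_{j+2}^2$ for $j\ge5$. This gives $h\ge9+\omega-11v/20$ on that subspace when $v\le11$. The min-max principle gives the same bound for $\mu_3$. Together with $\mu_1\le h_{11}$, it yields $\gamma_3\ge8+v/5$.

{\it Proof of (M2).}
We have $1+\omega=\int_0^{v_*}C\,dv$, so $v_*\le\frac43(1+\omega)\le\frac83$. By (M1), $C'\le(8+v/5)^{-2}$. Integration gives $C_*\le3/4+5/128<0.7891$, and hence $v_*\ge\frac54(1+\omega)$.

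The function ${\cal E}(v)=\mu_1-\omega+v$ is concave, with ${\cal E}'=1-C$. It is the lowest eigenvalue of $h-\omega+v$. At $v=24$ this matrix has diagonal $7,21,37,\dots$ and off-diagonal $-6$. The trial vector $(13,5,1,0,\dots)$ gives ${\cal E}(24)\le905/195<4.642$.

At $v=16$ the diagonal is $5,17,33,57,\dots$ and the off-diagonal is $-4$. After subtracting $3.73$, the pivots of Gaussian elimination are $1.27$, $0.671\ldots$ and $5.4\ldots$, and all later pivots exceed $4$. Hence ${\cal E}(16)\ge3.73$. Concavity gives
\[
1-C(24)<(4.642-3.73)/8=0.114 .
\]

{\it Proof of (M3).}
From here on $v=v_*$, so that $hu=0$. For $j\ge3$ we have $h_{jj}\ge8$ and $v/4\le2/3$, whence $A_j\le(A_{j-2}+A_{j+2})/12$. Taking the supremum over the tail gives $A_j\le A_{j-2}/11$.

The vector $y=h\cos^2x\,u=[-\partial_x^2,\cos^2x]u$ satisfies $\langle u_l|y\rangle=\gamma_lw_l$. Its coefficients are
\[
y_1=-2A_3,\qquad y_j=(j-1)A_{j-2}-(j+1)A_{j+2}\quad(j\ge3).
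\]
Thus $y_3>1.96A_1$. The other coefficients have norm at most
\[
A_1\left[(2/11)^2+(4/11)^2+(6/121)^2+\cdots\right]^{1/2}<0.41A_1 .
\]
The angle between $y$ and $|3\rangle$ is therefore below $0.21$.

Next, $\|(h-h_{33})|3\rangle\|=\sqrt2\,v/4<0.95$, and every $\mu_l$ with $l\ne3$ is at distance at least $8$ from $h_{33}\in[8,10]$. So the angle between $|3\rangle$ and $\pm u_3$ is below $0.12$. The angle between $y$ and $\pm u_3$ is then below $0.33$, and $\tan^20.33<1/8$.

{\it Proof of (M4).}
From $hu=0$ we get $v\cos^2x\,u=(-\partial_x^2+\omega)u$ and $\langle\zeta|u\rangle=-4\langle\xi|u\rangle$. Therefore
\begin{equation}
\rho=\frac4{A_1+A_3}\sum_{j\ \rm odd}(j^2+\omega-2)\,\xi_jA_j .
\label{eq:rho}
\end{equation}

Let $\Lambda=4-h_{11}$. Then $2+3v/4\le\Lambda\le4$ and $v/\Lambda\le2/3$. The first row of $(h-4)\xi=\zeta$ gives $\xi_1=-(1/2+v\xi_3/4)/\Lambda$. The second row becomes
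\[
\Big(5+\omega-\frac v2+\frac{v^2}{16\Lambda}\Big)\xi_3-\frac v4\,\xi_5=\frac12-\frac v{8\Lambda}\ge\frac5{12},
\]
and the remaining rows are homogeneous. The matrix of this reduced system is positive definite, by the proof of (M1). It is tridiagonal with negative off-diagonal elements, so its inverse has positive entries. Hence $\xi_j>0$ for $j\ge3$. These two rows, and the second row of $hu=0$, now give
\[
\xi_1\le-\frac18,\qquad \xi_3\ge\frac{5/12}{5+\omega-11v/24},\qquad A_3\ge\frac{vA_1/4}{9+\omega-v/2}.
\]

Since $\omega\le1$, every term of Eq.~(\ref{eq:rho}) is nonnegative, and we keep the first two. Because $v\ge\frac54(1+\omega)$, the product of the two denominators above is below $42.6$. With $A_1+A_3\le12A_1/11$ we obtain
\[
\rho\ge\frac{11}{24}(1-\omega)+0.0112\,(7+\omega)(1+\omega).
\]
The right side decreases on $[-1,1]$ and equals $0.1792$ at $\omega=1$. Thus $\rho>0.17$.

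\end{document}
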